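# A short proof of the worst-case likelihood-ratio bounds for logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardon, Pathak and Zhivotovskiy proved that, for $n\ge d\ge3$, the worst-case $(1-\delta)$-quantile of the logistic log-likelihood ratio has order $d\log(en/d)+\log(1/\delta)$, in both fixed and random design. We prove this from two short lemmas. The main simplification is a design on which the statistic is large for *every* label sequence, so the lower bound needs no binomial estimates. The upper bound is a single induction. We also give short, complete proofs of their results in dimensions one and two, including the $\log\log\log n$ upper bound.

## 1. Setting and results

Let $\sigma(s)=1/(1+e^{-s})$. Given a design $x_1,\dots,x_n\in\mathbb R^d$, let $P_\theta$ be the law of independent labels $Y_i\in\{0,1\}$ with means $\sigma(\langle x_i,\theta\rangle)$. For a target $\theta^\star\in\mathbb R^d$, put
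$$
\Lambda(y)=\sup_{\theta\in\mathbb R^d}\log\frac{P_\theta(y)}{P_{\theta^\star}(y)}\ge0,
\qquad \Lambda=\Lambda(Y),\quad Y\sim P_{\theta^\star}.
$$
The supremum need not be attained. The $(1-\delta)$-quantile of $\Lambda$ is $\inf\{t:\mathbb P(\Lambda\le t)\ge1-\delta\}$.

Write $\mathcal Q^{\rm FD}$ and $\mathcal E^{\rm FD}$ for the suprema of this quantile and of $\mathbb E\Lambda$ over all fixed designs and targets. Write $\mathcal Q^{\rm RD}$ and $\mathcal E^{\rm RD}$ for the corresponding suprema over all i.i.d. random designs and targets, with probabilities taken over both design and labels. Set
$$D=d\log(en/d).$$
The letters $c,C$, and the constants implicit in $\asymp$, denote positive universal constants.

### Previous results

The main theorem of Chardon, Pathak and Zhivotovskiy [1, Theorem 2.1] states that, for $n\ge d\ge3$ and $0<\delta\le1/e$,
$$
\mathcal Q^{\rm FD}\asymp\mathcal Q^{\rm RD}\asymp D+\log(1/\delta),
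\qquad \mathcal E^{\rm FD}\asymp\mathcal E^{\rm RD}\asymp D.
$$
They also show that $\mathcal Q^{\rm FD}\asymp\log(1/\delta)$ for $d=1$. For $d=2$, $n\ge16$ and $\delta\le1/(16e^2)$, they show that $\mathcal Q^{\rm FD}\asymp\log\log\log n+\log(1/\delta)$. I know of no other proofs of the results for $d\ge2$.

Their upper bound for $d\ge3$ goes through the Shtarkov sum $\sum_y\sup_\theta P_\theta(y)$ [2]. As discussed in [1, §4.1], earlier work bounds its logarithm by about $2d\log n$ [3], and the methods of [4] give $CD$. Asymptotics for random designs are studied in [5]. Lower bounds on this sum do not by themselves give the quantile lower bounds above.

### What is new

The contribution is the proofs, which also give slightly stronger statements.

**Theorem A.** *Let $n\ge d\ge3$ and $0<\delta<1$. In both fixed and random design,*
$$
\frac{D+\log(1/\delta)}{13}\le\mathcal Q\le D+\log(1/\delta),
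\qquad \frac D{12}\le\mathcal E\le D.
$$
*Moreover, some fixed design and target satisfy $\Lambda(y)>D/12$ for every $y\in\{0,1\}^n$.*

**Theorem B.** *Let $0<\delta\le1/e$. If $d=1$, then $\mathcal Q^{\rm FD}\asymp\log(1/\delta)$. If $d=2$ and $n\ge16$, then $\mathcal Q^{\rm FD}\asymp\log\log\log n+\log(1/\delta)$.*

Theorem A contains the main theorem of [1], and Section 2 is its entire proof. Section 3 proves Theorem B. There are three simplifications.

1. **The lower bound**, which [1] identifies as the main difficulty. There, a polynomial design fits all the labels when the number of exceptional labels is small. That number must lie in a suitable window with probability above $1/e$. This requires the binomial median theorem, a Chernoff bound, and separate cases for small and large $d$. We keep the polynomials but multiply them by an exponential weight. The model can then fit a *prefix* of the labels while leaving the other predictions unchanged. This works for every outcome, so no window is needed.

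2. **The upper bound.** The proof in [1] introduces latent logistic variables and a random hyperplane arrangement, and quotes bounds on the number of regions and on binomial sums. We apply the classical recursion behind the region count (see [6]) directly to likelihoods. This removes the auxiliary objects and gives a weighted bound that we reuse for $d=2$.

3. **Dimension two.** The upper bound is given in [1, Appendix A] as a long proof sketch. It uses conditional likelihoods, theorems on modes and atoms of Poisson-binomial laws, random thinning, and the quantitative Helly theorem. Our proof uses none of these.

## 2. Proof of Theorem A

### 2.1 The upper bound

**Lemma 1.** *Let $\Theta$ be a nonempty convex set of dimension at most $k$. For $i\le n$, let $p_i:\Theta\to(0,1)$ be $\sigma$ composed with an affine function, and suppose the interval $p_i(\Theta)$ has length at most $\omega_i$. Let $P_\theta$ be the product Bernoulli law with means $p_i(\theta)$. Then, for $0<\lambda\le1$,*
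$$
S_n(\Theta):=\sum_{y\in\{0,1\}^n}\sup_{\theta\in\Theta}P_\theta(y)\le\lambda^{-k}\prod_{i=1}^n(1+\lambda\omega_i).
$$

*Proof.* Induct on $n$, starting from $S_0=1$. If $p_n$ is constant, then $S_n(\Theta)=S_{n-1}(\Theta)$ and we are done. Otherwise, each slice $\Theta_s=\{\theta\in\Theta:p_n(\theta)=s\}$ is convex and has dimension at most $k-1$.

Fix $y_1,\dots,y_{n-1}$ and let $g(\theta)$ be their likelihood. For $\theta,\theta'\in\Theta$, write $p=p_n(\theta)$ and $p'=p_n(\theta')$. Then
$$
p\,g(\theta)+(1-p')\,g(\theta')\le\max\{g(\theta),g(\theta')\}+(p-p')_+\min\{g(\theta),g(\theta')\},
$$
because the weights on the left are at most $1$ and sum to $1+p-p'$.

On the segment from $\theta'$ to $\theta$, the function $p_n$ takes every value between $p'$ and $p$. Also $g\ge\min\{g(\theta),g(\theta')\}$ there, since $\log g$ is concave. Hence the right side is at most
$$
\sup_\Theta g+\int_{p_n(\Theta)}\sup_{\Theta_s}g\;ds.
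$$
(The same observation shows that the superlevel sets of the integrand are intervals, so it is measurable.)

Take suprema over $\theta$ and $\theta'$, which account for $y_n=1$ and $y_n=0$, and sum over $y_1,\dots,y_{n-1}$:
$$
S_n(\Theta)\le S_{n-1}(\Theta)+\int_{p_n(\Theta)}S_{n-1}(\Theta_s)\,ds
\le(\lambda^{-k}+\omega_n\lambda^{1-k})\prod_{i<n}(1+\lambda\omega_i).\qquad\blacksquare
$$

Taking $\Theta=\mathbb R^d$, $\omega_i=1$ and $\lambda=d/n$ gives, for every design and target,
$$
\mathbb E e^\Lambda=S_n(\mathbb R^d)\le(n/d)^d(1+d/n)^n\le e^D.
$$
Averaging over the design gives $\mathbb Ee^\Lambda\le e^D$ for random designs too. The upper bounds in Theorem A follow from the inequalities of Markov and Jensen.

### 2.2 The lower bound

Put $r=\lfloor(d-1)/2\rfloor$ and $p=\sqrt{r/n}$, and define
$$
x_M(t)=\big(1,\;e^{-Mt},\;te^{-Mt},\;\dots,\;t^{d-2}e^{-Mt}\big),
\qquad \theta^\star=(\sigma^{-1}(p),0,\dots,0).
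$$
On any design of the form $x_i=x_M(t_i)$, the true labels are i.i.d. Bernoulli$(p)$. Write $\Lambda_M$ for the statistic on this design.

**Lemma 2.** *For all distinct real $t_1,\dots,t_n$ and every $y\in\{0,1\}^n$,*
$$
\liminf_{M\to\infty}\Lambda_M(y)\ge\frac r2\log\frac nr>\frac D{12}.
$$

*Proof.* Relabel so that $t_1<\dots<t_n$, and put $t_{n+1}=\infty$. Read $y$ from left to right. Stop at its $r$th one, or at the end if it has fewer than $r$ ones. Let $y_1,\dots,y_m$ be the prefix read.

*The prefix has true probability at most $p^r$.* This is clear if it contains $r$ ones. Otherwise it contains more than $n-r>n/2$ zeros, so its probability is at most $e^{-np/2}=e^{-r/(2p)}\le p^r$. The last step uses $\log x\le x/2$ at $x=1/p$.

*The model can fit the prefix without changing the rest.* The prefix switches between $0$ and $1$ at most $2r-1\le d-2$ times. Place a simple root between $t_i$ and $t_{i+1}$ at each switch. With the appropriate overall sign, this gives a polynomial $\pi$ of degree at most $d-2$ such that $(2y_i-1)\pi(t_i)>0$ for all $i\le m$. Choose $\tau\in(t_m,t_{m+1})$. There is a parameter $\theta_M$ with
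$$
\langle x_M(t),\theta_M\rangle=\sigma^{-1}(p)+e^{M(\tau-t)}\pi(t)\qquad\text{for all }t.
$$
As $M\to\infty$, the probability that $\theta_M$ assigns to $y_i$ tends to $1$ for $i\le m$, and to its true value for $i>m$. Thus $P_{\theta_M}(y)/P_{\theta^\star}(y)$ tends to the reciprocal of the true probability of the prefix. This limit is at least $p^{-r}=(n/r)^{r/2}$.

Finally, $d/4\le r\le d/2$ gives
$$
\frac r2\log\frac nr\ge\frac d8\log\frac{2n}d\ge\frac{\log2}{8}D>\frac D{12}.\qquad\blacksquare
$$

**Fixed design.** Take $t_i=i$. There are finitely many label sequences, so one large $M$ gives $\Lambda_M(y)>D/12$ for all of them.

**Random design.** Take the $t_i$ i.i.d. uniform on $[0,1]$. They are almost surely distinct, and the joint law of $(t_i,Y_i)_{i\le n}$ does not depend on $M$. Lemma 2 and bounded convergence give $\mathbb P(\Lambda_M>D/12)\to1$.

In both settings, therefore, $\mathcal E\ge D/12$ and $\mathcal Q\ge D/12$ for every $\delta\in(0,1)$.

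**The confidence term.** We use the all-ones event, as in [1]. Let every design vector equal $(1,0,\dots,0)$, which is also an i.i.d. design. Given $\gamma\in(\delta,1)$, choose the target so that each label has mean $\gamma^{1/n}$. With probability $\gamma>\delta$ all labels equal $1$, and then $\Lambda=\log(1/\gamma)$. Letting $\gamma\downarrow\delta$ gives
$$
\mathcal Q\ge\log(1/\delta)\qquad\text{for all }n,d\ge1.\tag{1}
$$
Hence $13\mathcal Q\ge D+\log(1/\delta)$. This completes the proof of Theorem A. $\blacksquare$

## 3. Proof of Theorem B

### 3.1 Dimension one

The lower bound is (1). The upper bound is the classical Chernoff argument. For $t>0$, each event $\{P_\theta(Y)>e^tP_{\theta^\star}(Y)\}$ has probability at most $e^{-t}$ by Markov's inequality. For $\theta>\theta^\star$ these events have the form $\{\sum_i x_iY_i>b_\theta\}$. They are nested subsets of a finite set, so their union is one of them. The same holds for $\theta<\theta^\star$. Thus $\mathbb P(\Lambda>t)\le2e^{-t}$, and $\mathcal Q^{\rm FD}\le\log(2/\delta)\le2\log(1/\delta)$.

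From now on, $d=2$, $n\ge16$ and $L=\log\log n\ge1$.

### 3.2 Dimension two: lower bound

Let $k=\lfloor\sqrt L\rfloor$. We construct a design with $\Lambda(y)\ge\log k-2$ for every $y$. This gives $\mathcal Q^{\rm FD}\ge\frac12\log L-3$. Together with (1) and $\log(1/\delta)\ge1$, it yields $9\mathcal Q^{\rm FD}\ge\log L+\log(1/\delta)$, as required.

We may assume $k\ge2$. As in [1], we use blocks of doubly exponential size. For $1\le j\le k^2$, block $j$ consists of $n_j=k^{2^j-1}$ copies of $(2^j,M^j)$. The total size is less than $k^{2^{k^2}}\le\exp(e^{k^2})\le n$. Pad the design with zero vectors, which do not affect $\Lambda$. Take $\theta^\star=(-\log k,0)$. The true odds of a one in block $j$ are $o_j=k^{-2^j}$, so $n_jo_j=1/k$.

If all labels in the blocks are zero, take $\theta=(-s,0)$ with $s\to\infty$. This gives $\Lambda(y)\ge\sum_jn_j\log(1+o_j)\ge k/2\ge\log k$.

Otherwise, let $j$ be the last block containing a one, and take
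$$\theta=\theta^\star+(2^{-j}\log k,\,-M^{-j-1/2}).$$
As $M\to\infty$, the odds in the later blocks tend to zero, which only increases their likelihood. In the limit, the odds in block $l\le j$ are multiplied by $\rho_l=k^{2^{l-j}}$, and convexity gives $0\le\rho_l-1\le2^{l-j}k$. A label $y_i$ in that block contributes
$$
y_i\log\rho_l-\log\frac{1+\rho_lo_l}{1+o_l}\ge y_i\log\rho_l-(\rho_l-1)o_l
$$
to the log-likelihood ratio. Since block $j$ contains a one, the total is at least $\log k-\sum_{l=1}^j2^{l-j}>\log k-2$. Again, one large $M$ works for all $y$.

### 3.3 Dimension two: upper bound

We restrict the parameter to a Hellinger ball, a standard device in likelihood theory [7]. Coordinates whose logits move by at most $1$ on this ball are handled by a Chernoff bound. The others are handled by Lemma 1.

**Notation.** Replacing $(x_i,Y_i)$ by $(-x_i,1-Y_i)$ where necessary, assume that $a_i:=-\langle x_i,\theta^\star\rangle\ge0$. The space $W=\{(\langle x_i,\theta\rangle)_{i\le n}:\theta\in\mathbb R^2\}$ has dimension at most two and contains $a=(a_i)$. Define
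$$
f_i(s)=\sigma(s-a_i),\qquad q_i=f_i(0),\qquad h_i(s)=\big(\sqrt{f_i(s)}-\sqrt{q_i}\big)^2,
$$
$$
\ell_i(s)=Y_is-\log(1-q_i+q_ie^s),\qquad \ell(u)=\sum_i\ell_i(u_i).
$$
Then $\Lambda=\sup_{u\in W}\ell(u)$. The function $h_i$ is at most $1$ and increases as $s$ moves away from $0$ in either direction. We need two further facts:
$$
h_i(s)\ge q_i\min(s^2,1)/200,\tag{2}
$$
$$
h_i(s)\le200\,h_i(s')\quad\text{if }a_i\ge1,\ ss'>0\text{ and }|s'|\ge\min(|s|,a_i).\tag{3}
$$
For (2), note that $(\sqrt{f_i})'=\frac12\sqrt{f_i}\,(1-f_i)\ge\frac18\sqrt{q_i/e}$ on $[-1,1]$. In (3), the case $|s'|\ge|s|$ follows from monotonicity. If $s'\ge a_i$, then $h_i(s')\ge(\sqrt{1/2}-\sqrt{\sigma(-1)})^2>1/200$. If $s'\le-a_i$, then $h_i(s)\le q_i\le200h_i(s')$ by (2).

Fix $t\ge1$. The following objects do not depend on the labels:
$$
U=\Big\{u\in W:\sum_ih_i(u_i)\le t\Big\},\qquad
J=\{i:|u_i|>1\text{ for some }u\in U\},\qquad
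\omega_i=\sup_{u\in U}f_i(u_i/2).
$$

**Lemma 3.** $\ \Omega:=\sum_{i\in J}\omega_i\le CtL$.

This is a total sensitivity bound in the spirit of [8]. The cutoffs $1$ and $2\log n$ below, and a version of the count in part (a), appear in [1].

*Proof.* For each $i\in J$, choose $u^i\in U$ whose $i$th coordinate $s_i$ satisfies
$$
|s_i|>1,\qquad \omega_i\le2\max\{q_i,f_i(s_i/2)\}.\tag{4}
$$
This is possible. If $\sup_{u\in U}u_i>1$, take $s_i$ sufficiently near this supremum, or sufficiently large if it is infinite. Otherwise $\omega_i\le f_i(1/2)\le2q_i$, and any choice with $|s_i|>1$ works. Since $f_i\le2q_i+2h_i$, (2) and (4) give
$$
\omega_i\le Ch_i(s_i/2).\tag{5}
$$
Put $z_i=|s_i|/a_i$ when $a_i\ge1$. We split $J$ into three parts.

**(a) Indices with $a_i<1$.** Suppose there are $m$ of them. Since $\omega_i\le1$, it suffices to show $m\le Ct$, and we may assume $m\ge3$. Among these indices, draw an arrow $i\to j$ if $j\ne i$ and $|u^i_j|>1/2$. Here $q_j>1/4$, so by (2) at most $Ct$ arrows leave each $i$.

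Any three coordinates are linearly dependent on $W$. Dividing the relation by its largest coefficient in absolute value, we can name them $i,j,l$ so that $|u_i|\le|u_j|+|u_l|$ on $W$. Taking $u=u^i$ shows that every triple contains an arrow. Each arrow lies in $m-2$ triples, so $\binom m3\le Ctm(m-2)$. Hence $m\le Ct$.

**(b) Indices with $a_i\ge1$ and $z_i\le1/(2\log n)$.** Here $a_i>2\log n$ and $|s_i|\le a_i$. By (4), $\omega_i\le2e^{-a_i/2}\le2/n$. These indices contribute at most $2$.

**(c) Indices with $a_i\ge1$ and $z_i>1/(2\log n)$.** If there are any, then $a\neq0$, so $W=\operatorname{span}(a,b)$ for some $b$. Order these indices by $b_j/a_j$, breaking ties arbitrarily. Then $j\mapsto u_j/a_j$ is monotone for every $u\in W$. Classify each index $i$ by:

- the sign $\varepsilon$ of $s_i$;
- whether $j\mapsto\varepsilon u^i_j/a_j$ is nondecreasing (if not, it is nonincreasing);
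- which of the intervals $(1,\infty),(\frac12,1],(\frac14,\frac12],\dots$ contains $z_i$.

There are at most $CL$ nonempty classes. In a class $G$, let $i$ be the first index in the nondecreasing case, and the last index otherwise. For every $j\in G$,
$$
\varepsilon u^i_j/a_j\ge z_i\ge\min(z_j/2,1).
$$
Thus $u^i_j$ has the sign of $s_j$, and $|u^i_j|\ge\min(|s_j|/2,a_j)$. By (5) and (3),
$$
\sum_{j\in G}\omega_j\le C\sum_{j\in G}h_j(u^i_j)\le Ct.
$$
Summing over the classes proves the lemma. $\blacksquare$

**Localization.** Suppose $\Lambda>t$. Move along a segment from $0$ to a point of $W$ where $\ell>t$, and stop at the first $u$ with $\ell(u)=t$. Then $\ell(u/2)\le t$. Direct substitution gives
$$
2\ell_i(s/2)-\ell_i(s)=-2\log\Big(\sqrt{q_if_i(s)}+\sqrt{(1-q_i)(1-f_i(s))}\Big)\ge h_i(s),
$$
where the inequality uses $-2\log x\ge2-2x$. Summing over $i$,
$$0\le\sum_ih_i(u_i)\le2\ell(u/2)-t\le t.$$
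So $u\in U$ and $\ell(u/2)\ge t/2$. Consequently,
$$
\mathbb P(\Lambda>t)\le\mathbb P(A\ge t/4)+\mathbb P(B\ge t/4),\tag{6}
$$
where
$$
A=\sup_{u\in U}\sum_{i\in J}\ell_i(u_i/2),\qquad B=\sup_{u\in U}\sum_{i\notin J}\ell_i(u_i/2).
$$

**The term $A$.** Let $\Theta$ be the convex hull of $\{u/2:u\in U\}$. Since $f_i$ is increasing, $0<f_i(u_i)\le\omega_i$ for all $u\in\Theta$. Apply Lemma 1 to the coordinates in $J$, with $k=2$ and $\lambda=1/(1+\Omega)$. It gives $\mathbb Ee^A\le e(1+\Omega)^2$. By Lemma 3 and Markov's inequality,
$$
\mathbb P(A\ge t/4)\le Ct^2L^2e^{-t/4}.\tag{7}
$$

**The term $B$.** Let $K$ be the closure of $\{(u_i)_{i\notin J}:u\in U\}$. By the definition of $J$ and (2), every $v\in K$ satisfies $|v_i|\le1$ and $\sum_{i\notin J}q_iv_i^2\le200t$.

Choose $v',v''\in K$ so that every point of $K$ equals $\alpha v'+\beta v''$ with $|\alpha|,|\beta|\le1$. If $K$ spans a plane, a pair spanning the largest area works, by Cramer's rule (Auerbach's argument). Otherwise, take a longest vector and $0$.

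Concavity gives $\ell_i(s)\le(Y_i-q_i)s$, and therefore
$$
B\le\max_{v\in\{\pm v',\pm v''\}}\sum_{i\notin J}(Y_i-q_i)v_i.
$$
For each of these four vectors and $0<\eta\le1$,
$$
\log\mathbb E\exp\Big(\eta\sum_{i\notin J}(Y_i-q_i)v_i\Big)
\le\sum_{i\notin J}q_i(e^{\eta v_i}-1-\eta v_i)\le200\eta^2t.
$$
Markov's inequality with $\eta=1/1600$ gives $\mathbb P(B\ge t/4)\le4e^{-t/12800}$.

Combining this with (6) and (7), we obtain
$$
\mathbb P(\Lambda>t)\le C(\log\log n)^2e^{-ct}\qquad(t\ge1),
$$
uniformly over designs and targets. For $\delta\le1/e$, the right side is at most $\delta$ when $t$ is a sufficiently large universal multiple of $\log\log\log n+\log(1/\delta)$. This completes the proof of Theorem B. $\blacksquare$

## References

[1] H. Chardon, R. Pathak and N. Zhivotovskiy. Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507, 2026.

[2] Yu. M. Shtarkov. Universal sequential coding of single messages. *Problems of Information Transmission* 23(3), 1987.

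[3] M. Drmota, P. Jacquet, C. Wu and W. Szpankowski. Minimax regret with unbounded weights. *IEEE International Symposium on Information Theory*, 2024.

[4] J. Qian, A. Rakhlin and N. Zhivotovskiy. Refined risk bounds for unbounded losses via transductive priors. arXiv:2410.21621, 2024.

[5] M. Drmota, P. Jacquet and W. Szpankowski. Sharp minimax regret for general classes with unbounded weights. arXiv:2612.12938, 2026.

[6] T. M. Cover. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Transactions on Electronic Computers* EC-14, 1965.

[7] S. van de Geer. *Empirical Processes in M-Estimation*. Cambridge University Press, 2000.

[8] M. Langberg and L. J. Schulman. Universal ε-approximators for integrals. *ACM–SIAM Symposium on Discrete Algorithms*, 2010.
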